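\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tcolorbox}
\newtcolorbox{simplebox}{colback=red!5!white,colframe=red!20!white,boxrule=0.5pt}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\vind}{\mathsf{val}_{\mathsf{ind}}}
\newcommand{\vmem}{\mathsf{val}_{\mathsf{mem}}}
\newcommand{\vsh}{\mathsf{val}_{\mathsf{sh}}}
\newcommand{\Halt}{\mathsf{Halt}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\ptr}{\mathsf{p}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Learning as a Team Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A team of agents, each with its own source of randomness, must reach a target in a concurrent graph game. The environment is a fixed but unknown stochastic process, modelled as a memoryless opponent. The agents observe every state and may learn as they play. This setting was proposed, and left unsolved, by Brice, Henzinger, Montaseri, Shafiee and Thejaswini.

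We prove that the value of such a game cannot be computed, even approximately. The halting problem reduces to approximating it within a constant, for two team players on one fixed game graph whose only cycle outside the absorbing states is a self-loop. In contrast, the value is computable if the agents share their randomness, and also if the opponent is given memory. Our result extends to a single deterministic controller in a robust Markov decision process.

We also show that the almost-sure and limit-sure problems, which are $\mathsf{NP}$-hard against arbitrary opponents, can be solved in polynomial time here. Finally, polynomially many public coin flips let the team approach the value of shared randomness.
\end{abstract}

\section{Introduction}

The components of a distributed system often act on their own coin flips, in an environment whose statistics they do not know. Concurrent games on graphs are the usual model for such interactions, and they underlie logics such as ATL~\cite{AHK02}. If the agents share a secret coin, they act as one player, and the theory is well developed. Almost-sure and limit-sure reachability are decidable in polynomial time~\cite{AHK07}, and values can be approximated in polynomial time~\cite{ACIT26}.

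Brice, Henzinger, Montaseri, Shafiee and Thejaswini~\cite{BHMST26} removed the shared coin. Against an arbitrary opponent, they proved that the team needs no memory to exceed a threshold, which places the threshold problem in $\exists\mathbb{R}$. They also pointed out that a physical environment is often better described as a \emph{memoryless} opponent: it fixes its probabilities once and does not react to the team. They showed that the team can then profit from memory, by learning, and observed that this variant calls for different techniques~\cite[Sect.~3.1]{BHMST26}. We determine which of its basic questions are decidable.

\paragraph{An example.}
Two rovers, roped together, must pass under a loose boulder. In each round each rover waits or crosses, and the environment holds or drops the boulder. If the rovers act differently, the rope snaps and they lose. If both cross, they win unless the boulder drops in that round. If both wait, they win if the boulder drops, and otherwise the round repeats. This is the hide-or-run game~\cite{AHK07} with the runner split in two.

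Against an arbitrary opponent the rovers cannot guarantee more than $\frac13$. By~\cite{BHMST26} we may assume that they are memoryless. If both cross with probability $c$ and both wait with probability $w$, then $cw\le\frac1{16}$, and they disagree with probability at least $2\sqrt{cw}$. The opponent never drops the boulder if $w\ge c$, and drops it at once otherwise.

Now suppose that the boulder drops with a fixed unknown probability $\theta$ per round. The rovers wait $n$ rounds and then cross. They lose with probability $\theta(1-\theta)^n\le\frac1{n+1}$, so the value is~$1$. The most harmful choice is $\theta\approx 1/n$: a memoryless opponent cannot aim at a round, but it can aim at an \emph{order of magnitude} of time. We will see that this is enough to check an arbitrary computation.

\paragraph{Our Results.}
We begin with the quantitative question.
\begin{simplebox}
\textbf{Threshold problem:} Can the team reach the target with probability greater than a given $t$, whichever memoryless strategy the opponent uses?
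\end{simplebox}
Our main result is that this problem is undecidable, and remains so under a promise of a constant gap (Theorem~\ref{thm:main}). So no algorithm approximates the value. The games we construct have full state observation, two team players, and one fixed graph with a single loop. The result needs both restrictions together, since the value is computable if the team shares its randomness or if the opponent is unrestricted. In particular, \emph{weakening} the opponent turns a problem in $\exists\mathbb{R}$ into an undecidable one.

Next, we consider the qualitative questions.
\begin{simplebox}
\textbf{Almost-sure and limit-sure problems:} Can the team reach the target with probability $1$, or with probability arbitrarily close to $1$, whichever memoryless strategy the opponent uses?
\end{simplebox}
Here the same weakening makes the problems easier. Against arbitrary opponents both are $\mathsf{NP}$-hard, by the clique reduction of~\cite{BHMST26}. Against memoryless ones, deterministic strategies achieve whatever shared randomness achieves, so both are in $\mathsf{P}$ (Theorem~\ref{thm:qual}).

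Finally, we show how to avoid the undecidability. If the game opens with polynomially many public coin flips, the team gets within $\eps$ of the value of shared randomness (Theorem~\ref{thm:seed}).

\subsubsection{Related work}
\paragraph{Team games.}
One-shot games between an uncorrelated team and an adversary were studied by von Stengel and Koller~\cite{SK97}. Recent work treats partially shared randomness~\cite{BHT26}, reachability on graphs~\cite{BHMST26}, and limit-sure winning~\cite{BHMST26b}, against unrestricted opponents. For memoryless opponents, the only earlier result we know is the example in~\cite{BHMST26} showing that memory helps.

\paragraph{Unknown environments.}
A memoryless opponent corresponds to a static, $s$-rectangular uncertainty set in a robust Markov decision process (MDP). Optimal policies there may need to randomise~\cite{WKR13}. We show that the value of deterministic policies is not computable. Multiple-environment MDPs~\cite{RS14} have finitely many possible environments, and their value, for randomised strategies, can be approximated~\cite{CDRS25}. Our proof uses infinitely many environments, one for each choice of time scales.

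\paragraph{Undecidability in stochastic models.}
Values of probabilistic automata and partially observable MDPs cannot be approximated~\cite{MHC03}, and their limit-sure problem is undecidable~\cite{GO10}. Those proofs use a hidden state that evolves during play. Our only hidden object is a parameter that never changes. Undecidability is also known for deterministic strategies in multi-objective stochastic games~\cite{CFKSW13}, with exact thresholds and an adaptive opponent. We borrow the idea of checking several copies of a witness against each other from multi-prover proofs~\cite{FRS94}. It also appears in the clique reduction of~\cite{BHMST26}.

\section{Preliminaries}

\subsection{Games}
We use the model of~\cite{BHMST26}. A \emph{game} $\G$ has a finite set $S$ of states, an initial state $s_0$, and a set $T$ of absorbing target states. It is played by a \emph{team} of finitely many players against one \emph{opponent}. Every player has a finite nonempty set of actions in every state. We write $A(s)$ for the set of joint team actions in $s$, and $B(s)$ for the opponent's actions. The next state is drawn from a rational distribution $\delta(s,a,b)$, whose support is $\Succ(s,a,b)$. The function $\delta$ is given as a table.

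\subsection{Strategies and values}
A \emph{history} is a finite sequence of states, so actions are not observed. A \emph{strategy} maps each history to a distribution over the player's actions. A \emph{collective strategy} $\sigma$ consists of one strategy per team player, and all players draw their actions independently. A strategy is \emph{deterministic} if it always picks a single action, and \emph{memoryless} if it depends only on the current state. The opponent's memoryless strategies form a product of simplices $\Theta$. We write $\Diamond T$ for the event that $T$ is reached, and study
\[
\vmem(\G)=\sup_\sigma\ \inf_{\theta\in\Theta}\ \prob_{\sigma,\theta}(\Diamond T).
\]
If the infimum ranges over all strategies of the opponent, we write $\vind(\G)$. If in addition the team is merged into one player, which models shared randomness, we write $\vsh(\G)$. In a two-player reachability game the opponent has an optimal memoryless strategy~\cite{HPRV76}. Hence restricting the opponent does not change $\vsh$, and
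\begin{equation}\label{eq:sandwich}
\vind(\G)\le\vmem(\G)\le\vsh(\G).
\end{equation}
Both outer quantities can be approximated to any precision~\cite{BHMST26,ACIT26}.

\subsection{Problems}
\begin{problem}[Threshold problem]
Given $\G$ and a rational $t$, is there a collective strategy $\sigma$ with $\prob_{\sigma,\theta}(\Diamond T)>t$ for all $\theta\in\Theta$?
\end{problem}
\begin{problem}[Almost-sure problem]
Given $\G$, is there a collective strategy $\sigma$ with $\prob_{\sigma,\theta}(\Diamond T)=1$ for all $\theta\in\Theta$?
\end{problem}
\begin{problem}[Limit-sure problem]
Given $\G$, is $\vmem(\G)=1$?
\end{problem}

\section{The threshold problem}\label{sec:threshold}

Let $\Halt\subseteq\mathbb{N}$ be the halting set. This section proves the following theorem.

\begin{theorem}\label{thm:main}
There are rationals $t$ and $\gamma>0$, and a computable sequence $(\G_N)_{N\in\mathbb N}$ of games with two team players, such that
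\[
\vmem(\G_N)\ge t+\gamma\ \text{ if } N\in\Halt,
\qquad
\vmem(\G_N)\le t\ \text{ if } N\notin\Halt.
\]
These games differ only in the values of some nonzero transition probabilities. Apart from two absorbing states, their only cycle is one self-loop.
\end{theorem}

The team will write a word that describes a computation, with each step taking far longer than all earlier steps together. The opponent inspects a step by choosing tiny probabilities of the matching order of magnitude. Such an inspection is imprecise, so we first need an encoding that tolerates errors (Sect.~\ref{sec:words}). We then turn its constraints into tests that need no memory (Sect.~\ref{sec:tests}), combine the tests into one objective (Sect.~\ref{sec:judges}), and make randomising useless for the team (Sect.~\ref{sec:team}).

\subsection{Semi-decidability}

\begin{lemma}\label{lem:re}
An instance $(\G,t)$ of the threshold problem is positive if and only if $\vmem(\G)>t$. The positive instances are recursively enumerable.
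\end{lemma}
\begin{proof}
Suppose that $\sigma$ wins with probability greater than $t$ against every $\theta$. The probability $f_n(\theta)$ of winning within $n$ rounds is continuous in $\theta$. The open sets $\{f_n>t\}$ increase and cover the compact set $\Theta$, so $\min f_n>t$ for some $n$. Hence $\vmem(\G)>t$. The converse is immediate. For each $n$, the existence of a strategy with $f_n>t$ on $\Theta$ is a first-order sentence over the reals, and is decidable~\cite{Tar51}.
\qed\end{proof}

\subsection{Computations as words}\label{sec:words}

Fix the base $K=512$. For a finite word $w$, a letter $a$ and a real $x\ge0$, let $n_a(x)$ count the occurrences of $a$ among the first $\lfloor x\rfloor$ letters of $w$ (in all of $w$, if it is shorter). An \emph{atom} is a statement
\[
C_a(u,v):\qquad n_a(K^u)\ge K^v ,
\]
and a \emph{literal} is an atom or a negated atom. We say that $C_a(u,v)$ holds \emph{with tolerance $r$} if $C_a(u+r,v-r)$ is true. We say that $\neg C_a(u,v)$ holds with tolerance $r$ if $C_a(u-r,v+r)$ is false. In both cases, a larger tolerance gives a weaker statement.

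\begin{definition}
A \emph{specification} is a finite set of clauses and anchors. A \emph{clause} is a disjunction of at most $31$ literals, whose arguments have the form $y+\alpha$ or $z+\alpha$ for variables $y,z$ and integers $\alpha\ge-19$. An \emph{anchor} is a literal whose arguments are positive integers. A finite word is
\begin{itemize}
\item a \emph{strong model} if, for all real $y,z$, every clause has a literal that holds with tolerance $-1$, and every anchor holds with tolerance $-2$;
\item a \emph{weak model} if, for all integers $y,z\ge21$, every clause has a literal that holds with tolerance $1$, and every anchor holds with tolerance $1$.
\end{itemize}
\end{definition}

\begin{lemma}[App.~\ref{app:words}]\label{lem:words}
There is a computable sequence of specifications $\Phi_N$ such that $\Phi_N$ has a strong model if $N\in\Halt$, and has no weak model if $N\notin\Halt$. These specifications differ only in the arguments of their anchors.
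\end{lemma}
\begin{proof}[sketch]
We simulate a queue machine. Its $n$th symbol is a burst of about $K^{z_n}$ equal letters near position $K^{z_n}$, where $z_n\approx100(n+1)$. One further letter serves as a pointer: when its count is about $K^{z_m}$, the machine reads symbol $m$. The clauses say that each non-halting step is followed by the next one. In a weak model the levels $z_n$ may drift, but the pointer is aligned again with an existing burst at every step, so the computation stays exact. A finite word can contain only finitely many steps.
\qed\end{proof}

\subsection{Testing a word without memory}\label{sec:tests}

Fix a specification $\Phi$ over an alphabet $\Sigma$. For now the team is a single deterministic \emph{controller}.

\paragraph{The loop.}
Chance picks one of $32$ \emph{branches} uniformly and shows it to the controller. Then the following round is repeated. The controller plays a pair $(j,a)$, consisting of a \emph{mode} $j\in\{0,\dots,31\}$ and an element $a\in\Sigma\cup\{\exit\}$. The opponent plays either \emph{idle} or a \emph{signal}, drawn from a fixed distribution $\theta$. Each signal belongs to exactly one \emph{test}. With probabilities that depend on the two actions, that test may \emph{fire}, with verdict \emph{pass} or \emph{fail}.
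\begin{itemize}
\item If a test fires, the loop stops, and all other tests pass.
\item If no test fires and $a=\exit$, the loop stops, and every test gets its \emph{default} verdict for mode $j$.
\item Otherwise the round is repeated, and the controller observes nothing else.
\end{itemize}
If the loop never stops, no test passes. The controller's behaviour is thus a \emph{plan}: for each branch, a sequence of actions that ends at its first exit or is infinite. For a given plan, let $m_E(\theta)$ be the probability that test $E$ passes.

\paragraph{Races.}
Consider a literal with atom $C_a(x+\alpha,x'+\beta)$, where $x,x'\in\{y,z\}$, and a test that has one signal for each variable. The test \emph{races} this literal in mode $j$ if it fires as follows.
\begin{itemize}
\item On any action $(j,c)$ with $c\in\Sigma$, the signal for $x$ fires a \emph{deadline} with probability $K^{-\alpha-20}$.
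\item On the action $(j,a)$, the signal for $x'$ fires a \emph{hit} with probability $K^{-\beta-20}$.
\end{itemize}
If $x=x'$, the two events are made disjoint. For an atom, a hit means pass, while a deadline and the default for mode $j$ mean fail. For a negated atom, the verdicts are exchanged. An anchor with arguments $(\alpha,\beta)$ is raced in the same way, with a single signal and with probabilities $K^{-\alpha}$ and $K^{-\beta}$.

If the opponent plays the two signals with probabilities $K^{20-y}$ and $K^{20-z}$, the deadline and the hit have probabilities $K^{-(x+\alpha)}$ and $K^{-(x'+\beta)}$. The opponent's strategy therefore assigns values to the variables.

\begin{lemma}[App.~\ref{app:race}]\label{lem:race}
Let a literal on the letter $a$ be raced along a finite word. Suppose that the deadline has probability $K^{-u}$ at every position, the hit has probability $K^{-v}$ at every occurrence of $a$, and nothing else fires. If the literal, with arguments $(u,v)$, holds with tolerance $-1$, the race passes with probability at least $1-2/K$. If it does not hold with tolerance $1$, the race passes with probability at most $2/K$.
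\end{lemma}

\paragraph{The tests.}
One play can evaluate only one literal. We therefore spread the literals of a clause over several branches, and check that the branches write similar words. Unless stated otherwise, a test does not fire and its default is fail.
\begin{enumerate}
\item The \emph{mode test} for $j$ has one signal, which fires with verdict fail on every action of mode $j$. Its default is pass in all modes.
\item The \emph{clause test} for $\lambda_1\vee\dots\vee\lambda_r$ races $\lambda_i$ in mode $i$, for each $i\le r$.
\item For each clause and each of its literals $\lambda_i$, a \emph{copy test} races $\lambda_i$ in mode $0$ and $\neg\lambda_i$ in mode $i$.
\item The \emph{anchor test} for an anchor races it in mode $0$. In mode $1$ its default is pass, and its signal fires with verdict fail on $(1,\exit)$.
\end{enumerate}
Each test $E$ has a \emph{quota} $c_E$, equal to $31/32$ for mode tests and to $(1-2/K)/32$ for all others. Put $\eta=2/(32K)$.

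\begin{lemma}[App.~\ref{app:tests}]\label{lem:tests}
If $\Phi$ has a strong model, some plan with finite sequences satisfies $m_E(\theta)\ge c_E$ for all $E$ and $\theta$. If some plan satisfies $m_E(\theta)\ge c_E-\eta$ for all $E$ and $\theta$, then $\Phi$ has a weak model.
\end{lemma}

\subsection{From many tests to one target}\label{sec:judges}

Let $M$ be the number of tests, let $Q=\sum_Ec_E$, and put $\zeta=\eta/(2M)$. We define a game $\Hc_\Phi$ between the controller and the opponent. It has a target $\top$, an absorbing losing state $\bot$, and a \emph{judge} state $J_E$ for each test $E$.

With probability $1-\zeta$, the initial state moves \emph{directly} to a uniformly chosen judge. With probability $\zeta$, it moves to one of $32$ branch states, chosen uniformly. These all lead to one state, in which the loop is played. When the loop stops, chance picks a test $E$ uniformly, and the play moves to $J_E$ if $E$ has passed and to $\bot$ otherwise. In $J_E$, both players choose $L$ or $R$. The pair $(L,L)$ leads to $\top$ with probability $\zeta c_E$, and $(R,R)$ leads to $\top$ surely. All remaining probability goes to $\bot$.

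\begin{lemma}[App.~\ref{app:judges}]\label{lem:judges}
If $\Phi$ has a strong model, some deterministic strategy in $\Hc_\Phi$ surely reaches $\{\top,\bot\}$, and wins with probability at least $\frac{\zeta}{M}(Q-\frac\eta2)$ against every memoryless opponent. If $\Phi$ has no weak model, then every deterministic strategy wins with probability at most $\frac{\zeta}{M}(Q-\eta)$ against some memoryless opponent.
\end{lemma}
\begin{proof}[sketch]
After a direct arrival at $J_E$, the controller has to play $L$. Its only protection against $R$ is then the probability mass that arrives through the loop, which is proportional to $m_E(\theta)$. The opponent can answer any surplus with $L$, so a surplus in one test does not compensate for a deficit in another.
\qed\end{proof}

A randomising controller would simply play $R$ with a small probability after a direct arrival, and would not need the loop. It remains to deny this option to the team.

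\subsection{Undecidability}\label{sec:team}

Let $\Hc$ be a game with one controller and absorbing states $\top$ and $\bot$. Its \emph{double} $\Hc^{(2)}$ has two team players, each with the controller's actions. Outside the absorbing states, different actions lead to $\bot$. Equal actions have the same effect as in $\Hc$, except that transitions to $\bot$ are redirected to a new state. That state leads to $\top$ with probability $\frac13$, and to $\bot$ otherwise.

\begin{lemma}[App.~\ref{app:double}]\label{lem:double}
For every collective strategy $\sigma$ in $\Hc^{(2)}$ there is a deterministic strategy $\pi$ in $\Hc$ such that, for all $\theta\in\Theta$,
\[
\prob_{\sigma,\theta}(\Diamond\top)\le\tfrac13+\tfrac23\,\prob_{\pi,\theta}(\Diamond\top).
\]
If a deterministic $\pi$ surely reaches $\{\top,\bot\}$, the two players achieve the right-hand side by both following $\pi$.
\end{lemma}

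\begin{proof}[of Theorem~\ref{thm:main}]
Let $\G_N$ be the double of $\Hc_{\Phi_N}$. The specifications differ only in the arguments of their anchors. So $M$, $Q$, $\zeta$ and the graph do not depend on $N$, and only the firing probabilities of anchor tests do. By Lemmas~\ref{lem:words}, \ref{lem:judges} and~\ref{lem:double}, the claim holds with
\[
t=\frac13+\frac{2\zeta}{3M}(Q-\eta),\qquad \gamma=\frac{\zeta\eta}{3M}.
\]
The only cycle outside $\{\top,\bot\}$ is the self-loop at the loop state.
\qed\end{proof}

\begin{corollary}
The threshold problem is $\Sigma_1^0$-complete. No algorithm approximates $\vmem$ within $\gamma/3$. No computable function of the game bounds the number of rounds that the team needs in order to come within $\gamma/2$ of $\vmem$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:re}. For the last claim, recall from the proof of that lemma that the threshold problem with a given horizon is decidable.
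\qed\end{proof}

A game with one controller and a memoryless opponent is a robust MDP. The transition probabilities of each state are chosen once from a rational polytope, independently for different states. Lemmas~\ref{lem:words} and~\ref{lem:judges} thus also give the following.

\begin{corollary}
For robust MDPs with static, $s$-rectangular, polytopic uncertainty, there is a constant within which no algorithm approximates the best reachability probability that deterministic history-dependent policies can guarantee.
\end{corollary}

\section{The almost-sure and limit-sure problems}\label{sec:qual}

For probability $1$, learning is a complete substitute for shared randomness.

\begin{theorem}[App.~\ref{app:qual}]\label{thm:qual}
Let $\G$ be a game.
\begin{enumerate}
\item The team wins almost surely against all memoryless opponents if and only if, with shared randomness, it wins almost surely against all opponents.
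\item We have $\vmem(\G)=1$ if and only if $\vsh(\G)=1$.
\end{enumerate}
In both cases deterministic collective strategies suffice against memoryless opponents, and both problems are in $\mathsf{P}$.
\end{theorem}
\begin{proof}[sketch]
For the first claim, the team tries all safe memoryless deterministic strategies in turn. For the second, we use the ordering of actions by risk from~\cite{AHK07}, and replace small probabilities by long waiting times. Before a risky action is played, safer actions are repeated so often that any opponent's action that could punish it is either very unlikely or has already allowed enough progress. The two-player problems are in $\mathsf{P}$ by~\cite{AHK07}.
\qed\end{proof}

\section{A public seed}\label{sec:seed}

A memoryless opponent cannot react to the history, so even \emph{public} randomness lets the team correlate its actions. A short seed is enough. Let $\G^{+k}$ be the game $\G$ preceded by $k$ rounds, in each of which chance moves to one of two new states with equal probability.

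\begin{theorem}[App.~\ref{app:seed}]\label{thm:seed}
There is a polynomial $P$ such that, for every game $\G$, every integer $a\ge1$ and every $k\ge P(|\G|+a)$,
\[
\vsh(\G)-2^{-a}\le\vmem(\G^{+k})\le\vsh(\G).
\]
The lower bound is achieved by a deterministic collective strategy.
\end{theorem}
\begin{proof}[sketch]
We sample deterministic strategies from a near-optimal shared strategy, as in Newman's reduction of public randomness~\cite{New91}, and let the seed select one of them. The horizon may be doubly exponential, but the seed length depends only on its iterated logarithm $\log\log$.
\qed\end{proof}

\section{Discussion}

Against a fixed unknown environment, the qualitative problems for teams are easy, while the value is not computable. In particular, the logic IRATL of~\cite{BHMST26} has an undecidable model-checking problem if its opponents are restricted to memoryless strategies, already for one fixed reachability formula.

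The constant $\gamma$ is very small, and we have made no attempt to improve it. Our reduction uses that the opponent's actions are not observed and that its probabilities can be arbitrarily small. We leave open whether the value can be approximated if those actions are observed, or if a lower bound on the nonzero probabilities is known. We also do not know whether a single game can have an uncomputable real number as its value, or whether a seed of logarithmic length suffices in Theorem~\ref{thm:seed}.

\begin{thebibliography}{99}
\bibitem{AHK07} de Alfaro, L., Henzinger, T.A., Kupferman, O.: Concurrent reachability games. Theor. Comput. Sci. 386(3), 188--217 (2007)
\bibitem{AHK02} Alur, R., Henzinger, T.A., Kupferman, O.: Alternating-time temporal logic. J. ACM 49(5), 672--713 (2002)
\bibitem{ACIT26} Asadi, A., Chatterjee, K., Ibsen-Jensen, R., Totzke, P.: Approximating the values of concurrent stochastic games in polynomial time. arXiv:2612.28612 (2026)
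\bibitem{BHMST26b} Brice, L., Henzinger, T.A., Montaseri, A., Shafiee, A., Thejaswini, K.S.: Limit-sure winning in team games without shared randomness. arXiv:2610.13569 (2026)
\bibitem{BHMST26} Brice, L., Henzinger, T.A., Montaseri, A., Shafiee, A., Thejaswini, K.S.: Randomise alone, reach as a team. arXiv:2603.07094 (2026)
\bibitem{BHT26} Brice, L., Henzinger, T.A., Thejaswini, K.S.: Dicey games: shared sources of randomness in distributed systems. arXiv:2601.18303 (2026)
\bibitem{CDRS25} Chatterjee, K., Doyen, L., Raskin, J.-F., Sankur, O.: The value problem for multiple-environment MDPs with parity objective. In: ICALP (2025)
\bibitem{CFKSW13} Chen, T., Forejt, V., Kwiatkowska, M., Simaitis, A., Wiltsche, C.: On stochastic games with multiple objectives. In: MFCS (2013)
\bibitem{FRS94} Fortnow, L., Rompel, J., Sipser, M.: On the power of multi-prover interactive protocols. Theor. Comput. Sci. 134(2), 545--557 (1994)
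\bibitem{GO10} Gimbert, H., Oualhadj, Y.: Probabilistic automata on finite words: decidable and undecidable problems. In: ICALP (2010)
\bibitem{HPRV76} Himmelberg, C.J., Parthasarathy, T., Raghavan, T.E.S., Van Vleck, F.S.: Existence of $p$-equilibrium and optimal stationary strategies in stochastic games. Proc. AMS 60, 245--251 (1976)
\bibitem{MHC03} Madani, O., Hanks, S., Condon, A.: On the undecidability of probabilistic planning and related stochastic optimization problems. Artif. Intell. 147, 5--34 (2003)
\bibitem{Man74} Manna, Z.: Mathematical Theory of Computation. McGraw-Hill (1974)
\bibitem{New91} Newman, I.: Private vs. common random bits in communication complexity. Inf. Process. Lett. 39(2), 67--71 (1991)
\bibitem{OB21} Oliu-Barton, M.: New algorithms for solving zero-sum stochastic games. Math. Oper. Res. 46(1), 255--267 (2021)
\bibitem{RS14} Raskin, J.-F., Sankur, O.: Multiple-environment Markov decision processes. In: FSTTCS (2014)
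\bibitem{Sha53} Shapley, L.S.: Stochastic games. PNAS 39(10), 1095--1100 (1953)
\bibitem{SK97} von Stengel, B., Koller, D.: Team-maxmin equilibria. Games Econ. Behav. 21, 309--321 (1997)
\bibitem{Tar51} Tarski, A.: A Decision Method for Elementary Algebra and Geometry. Univ. of California Press (1951)
\bibitem{WKR13} Wiesemann, W., Kuhn, D., Rustem, B.: Robust Markov decision processes. Math. Oper. Res. 38(1), 153--183 (2013)
\end{thebibliography}

\appendix

\section{Appendix for Section~\ref{sec:threshold}}

\subsection{Proof of Lemma~\ref{lem:words}}\label{app:words}

\subsubsection{The machine.}
A \emph{queue machine} has a finite alphabet $\Gamma$ with three \emph{start symbols} ${\vdash},\circ,{\dashv}$, and a partial function $F:\Gamma\times\Gamma\to\Gamma\times\{0,1\}$. The function never outputs a start symbol, and it is undefined when its first argument is ${\vdash}$ or $\circ$. The run on input $k\ge1$ begins with
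\[
a_0={\vdash},\qquad a_1=\dots=a_{k-1}=\circ,\qquad a_k={\dashv},\qquad m_k=0 .
\]
For $n\ge k$, if $F(a_n,a_{m_n})=(a',g)$, then $a_{n+1}=a'$ and $m_{n+1}=m_n+g$. If $F(a_n,a_{m_n})$ is undefined, the run halts. Note that $m_n\le n-k$.

We fix a queue machine that halts on an input $k\ge8$ if and only if $\lfloor\log_2k\rfloor-3\in\Halt$. To see that one exists, recall that deterministic automata with a queue simulate Turing machines~\cite[Ch.~1]{Man74}. Take such an automaton that starts with queue ${\vdash}\circ^{k-1}{\dashv}$, never empties its queue, and halts exactly under this condition. In each step it reads the front symbol, and either removes that symbol or appends one. Let the other symbols of $\Gamma$ be pairs consisting of a control state and either a queue symbol or padding. The queue is $a_{m_n}\dots a_n$ with padding ignored. The control state is stored in $a_n$, where ${\dashv}$ stands for the initial state. Appending uses $g=0$, and removing uses $g=1$ and writes padding. Padding at the front is removed and written again, with the same control state.

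\subsubsection{The specification.}
Let $\Sigma=\Gamma\cup\{\ptr,\#\}$ and $D=\{93,\dots,107\}$. Define
\begin{align*}
\Mark^r_a(z)&=C_a(z+r,z-r),\\
\Link^r(z,y)&=C_\ptr(z+r,y-r)\wedge\neg C_\ptr(z-r,y+r),\\
\Conf_{a,b}&=\Mark^5_a(z)\wedge\Mark^5_b(y)\wedge\Link^{11}(z,y).
\end{align*}
The clauses of $\Phi_N$ come from four rules. Rule (R1) is stated for $a\in\{{\vdash},\circ\}$. Rules (R3) and (R4) are stated whenever $F(a,b)=(a',g)$. Rule (R4) is stated for all $b'\in\Gamma$ and $d\in D$, with $e=0$ if $g=0$, and for all $e\in D$ if $g=1$.
\begin{align*}
\Mark^5_a(z)&\Rightarrow\textstyle\bigvee_{d\in D}\big(\Mark^3_\circ(z+d)\vee\Mark^3_{\dashv}(z+d)\big)\tag{R1}\\
\Mark^5_{\dashv}(z)\wedge\Mark^5_{\vdash}(y)&\Rightarrow\Link^9(z,y)\tag{R2}\\
\Conf_{a,b}&\Rightarrow\textstyle\bigvee_{d\in D}\Mark^3_{a'}(z+d)\tag{R3}\\
\Conf_{a,b}\wedge\Mark^5_{b'}(y+e)&\Rightarrow\Link^9(z+d,y+e)\tag{R4}
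\end{align*}
Each instance gives one or two clauses, with at most $31$ literals and with offsets at least $-11$. With $X=1200\cdot2^N$, the anchors are
\[
\Mark^3_{\vdash}(100),\qquad\neg C_{\dashv}(X,2),\qquad\neg C_\circ(X+300,X+100).
\]
Tolerance $r$ adds $r$ to the superscripts in conclusions, and subtracts $r$ from those in premises. A strong model must therefore satisfy the rules with $\Mark^6,\Link^{12}$ in premises and $\Mark^2,\Link^8$ in conclusions. A weak model satisfies them with $\Mark^4,\Link^{10}$ on both sides.

\subsubsection{If $N\in\Halt$, there is a strong model.}
Take the halting run $a_0,\dots,a_f$ on input $k=12\cdot2^N$. Put $z_n=100(n+1)$ for $0\le n\le f$, and call these numbers \emph{levels}. We build a word of length $2K^{z_f}$.
\begin{itemize}
\item For each $n$, the positions in $(K^{z_n},2K^{z_n}]$ carry the letter $a_n$.
\item For each $n\ge k$, directly after position $K^{z_n-50}$ we put as many letters $\ptr$ as are needed to bring their total number to $K^{z_{m_n}}$. Since $m_n<n$, this block ends before position $K^{z_n-49}$.
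\item All other positions carry $\#$.
\end{itemize}
For $a\in\Gamma$ and $r\ge1$, this word has three properties.
\begin{itemize}
\item[(a)] If $a_n=a$ and $|z-z_n|\le r-1$, then $\Mark^r_a(z)$ holds.
\item[(b)] If $\Mark^r_a(z)$ holds, then $|z-z_n|\le r+1$ for some $n$ with $a_n=a$.
\item[(c)] If $n\ge k$ and $|z-z_n|+r\le49$, then $\Link^r(z,y)$ holds if and only if $y-r\le z_{m_n}<y+r$.
\end{itemize}
Property (a) holds because block $n$ ends before position $K^{z_n+1}$. For (b), take the last $n$ with $a_n=a$ and $z_n<z+r$. Then $K^{z-r}\le n_a(K^{z+r})\le K^{z_n+1}$. Property (c) holds because $n_\ptr(K^u)=K^{z_{m_n}}$ whenever $|u-z_n|\le49$.

We now check the rules. By (b), every premise $\Mark^6_a$ places its argument within $7$ of a level that carries $a$. If $z$ is within $7$ of $z_n$ and $n<f$, then some $d\in D$ has $|z+d-z_{n+1}|\le\frac12$, so (a) gives $\Mark^2_{a_{n+1}}(z+d)$. This proves (R1). In (R2), $z$ is within $7$ of $z_k$ and $y$ is within $7$ of $z_0=z_{m_k}$, so (c) gives $\Link^8(z,y)$.

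In (R3) and (R4), $z$ is within $7$ of some $z_n$ with $a_n=a$, and $n\ge k$ because $F(a,b)$ is defined. By (c), $y$ is within $12$ of $z_{m_n}$. It is also within $7$ of a level that carries $b$, and this level must be $z_{m_n}$. Hence $(a,b)=(a_n,a_{m_n})$, so $n<f$ and $a_{n+1}=a'$. This proves (R3). In (R4), $z+d$ is within $14$ of $z_{n+1}$, and $y+e$ is within $14$ of $z_{m_{n+1}}$. The last premise places $y+e$ within $7$ of some level, which must be $z_{m_{n+1}}$. So (c) gives $\Link^8(z+d,y+e)$.

Finally, the anchors hold with tolerance $-2$. The first follows from (a). As $z_k=X+100$, no ${\dashv}$ occurs up to position $K^{X+2}$, which gives the second. As $z_{k-1}=X$, there are at most $K^{X+1}$ letters $\circ$, which gives the third.

\subsubsection{If there is a weak model, then $N\in\Halt$.}
Let $w$ be a weak model. We construct integers $z_n$ and symbols $a_n$ such that $z_{n+1}-z_n\in D$ and $\Mark^4_{a_n}(z_n)$ holds. The first anchor lets us start with $z_0=100$ and $a_0={\vdash}$. As long as $a_n\in\{{\vdash},\circ\}$, rule (R1) provides $z_{n+1}$ and $a_{n+1}\in\{\circ,{\dashv}\}$.

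The other anchors give $n_{\dashv}(K^{X-1})<K^3$ and $n_\circ(K^{X+299})<K^{X+101}$. The first inequality excludes $\Mark^4_{\dashv}(z)$ for $100\le z\le X-5$. The second excludes $\Mark^4_\circ(z)$ for $X+105\le z\le X+295$. Steps have length at most $107$, so by induction every $z_n$ with $a_n=\circ$ is at most $X+104$. We therefore reach an index $k$ with $a_k={\dashv}$ and $X-4\le z_k\le X+211$. Since $93k\le z_k-100\le107k$, we get $8\cdot2^N\le k<16\cdot2^N$. Thus the machine halts on $k$ if and only if $N\in\Halt$.

We continue along the run on input $k$, and maintain in addition $\Link^{10}(z_n,z_{m_n})$ for $n\ge k$. For $n=k$, this follows from (R2). Suppose that it holds for $n$, and that $F(a_n,a_{m_n})=(a',g)$. Apply (R3) with $z=z_n$ and $y=z_{m_n}$. It gives $d\in D$ such that $\Mark^4_{a'}(z_n+d)$ holds, and we put $z_{n+1}=z_n+d$. Since $m_{n+1}\le n$, we can apply (R4) with $e=z_{m_{n+1}}-z_{m_n}$ and $b'=a_{m_{n+1}}$. It gives $\Link^{10}(z_{n+1},z_{m_{n+1}})$.

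Now $\Mark^4_{a_n}(z_n)$ implies $|w|\ge K^{z_n-4}$. The word $w$ is finite, so the run is finite, and $N\in\Halt$. \qed

\subsection{Proof of Lemma~\ref{lem:race}}\label{app:race}

Draw the outcomes of all positions independently. Let $h$ be the probability that a hit occurs, with no deadline before it.

Suppose that $n_a(K^{u-1})\ge K^{v+1}$. Among the first $\lfloor K^{u-1}\rfloor$ positions, a deadline occurs with probability at most $1/K$. No hit occurs there with probability at most $(1-K^{-v})^{K^{v+1}}\le e^{-K}\le1/K$. Hence $h\ge1-2/K$.

Suppose that $n_a(K^{u+1})<K^{v-1}$. Among the first $\lfloor K^{u+1}\rfloor$ positions, a hit occurs with probability at most $1/K$. A later hit counts only if none of these positions has a deadline, which has probability at most $(1-K^{-u})^{K^{u+1}-1}\le e^{1-K}\le1/K$. Hence $h\le2/K$.

An atom passes with probability $h$, and its negation with probability $1-h$. All claims follow. \qed

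\subsection{Proof of Lemma~\ref{lem:tests}}\label{app:tests}

The \emph{score} of a test $E$ is $32\,m_E(\theta)$, the sum over all branches of the probability of passing.

\subsubsection{From a strong model to a plan.}
Let $w$ be a strong model. In branch $j$, the controller plays the letters of $w$ and then $\exit$, all in mode $j$. Fix $E$ and $\theta$. Replacing the signals of all other tests by idle cannot increase $m_E$. Indeed, the two plays agree until another test fires, and then $E$ passes. So assume that only signals of $E$ are used. The score is a polynomial in their probabilities, so by continuity we may assume that these are positive.

A mode test passes surely in $31$ branches. For a clause test, define real $y,z$ by writing the signal probabilities as $K^{20-y}$ and $K^{20-z}$. Some literal holds with tolerance $-1$, so its branch contributes at least $1-2/K$ by Lemma~\ref{lem:race}. A copy test races a literal and its negation along the same word, so its score is $1$.

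For an anchor test, let $\vartheta$ be the probability of its signal. Branch $1$ contributes $1-\vartheta$, which suffices if $\vartheta\le2/K$. Otherwise $\vartheta=K^{-\xi}$ with $0\le\xi<1$, and branch $0$ races the anchor with both arguments increased by $\xi$. The anchor holds with tolerance $-2$, so this shifted literal holds with tolerance $-1$. By Lemma~\ref{lem:race}, branch $0$ contributes at least $1-2/K$.

\subsubsection{From a plan to a weak model.}
By assumption, for every $\theta$, mode tests score more than $30$ and all other tests score at least $1-4/K$. When we examine a test, we let the opponent use only its signals and idle.

Let the opponent always play the signal of the mode test for $j$. A branch then passes if and only if it exits without ever using mode $j$. So at most one branch fails each of the $32$ mode tests. Each of the $32$ branches fails the test for the first mode it uses. Hence each branch fails exactly one mode test, and different branches fail different ones. It follows that every branch exits and uses a single mode, and that every mode is used by exactly one branch. Let $w^j$ be the finite word over $\Sigma$ written in mode $j$. We show that $w^0$ is a weak model.

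Fix a clause $\lambda_1\vee\dots\vee\lambda_r$ and integers $y,z\ge21$. The signal probabilities $K^{20-y}$ and $K^{20-z}$ sum to at most $1$, so the opponent can use them. Let $p_j(\lambda)$ be the resulting probability that the race of $\lambda$ along $w^j$ passes. The clause test and the copy tests give
\[
\sum_{i\le r}p_i(\lambda_i)\ge1-\frac4K,
\qquad
p_0(\lambda_i)+1-p_i(\lambda_i)\ge1-\frac4K\quad(i\le r).
\]
Therefore $\sum_ip_0(\lambda_i)\ge1-32\cdot4/K=3/4$, and some $i$ has $p_0(\lambda_i)\ge3/124>2/K$. By Lemma~\ref{lem:race}, $\lambda_i$ holds in $w^0$ with tolerance $1$.

Finally, let the opponent always play the signal of an anchor test. Then only the branch of mode $0$ can pass. So the race along $w^0$ passes with probability at least $1-4/K>2/K$, and the anchor holds with tolerance $1$. \qed

\subsection{Proof of Lemma~\ref{lem:judges}}\label{app:judges}

The judge $J_E$ is reached directly with probability $(1-\zeta)/M$, and through the loop with probability $\zeta m_E(\theta)/M$. Here $\theta$ is the opponent's distribution at the loop state. In total, $J_E$ is reached with probability at most $1/M$. The \emph{contribution} of $J_E$ is the probability of reaching $\top$ through it.

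Suppose that $\Phi$ has a strong model. The controller follows the plan of Lemma~\ref{lem:tests}. It plays $L$ after a direct arrival, and $R$ after the loop. The contribution of $J_E$ is a convex combination of $(1-\zeta)\zeta c_E/M$ and $\zeta m_E(\theta)/M$, and is thus at least $(1-\zeta)\zeta c_E/M$. Since $\zeta Q\le\zeta M=\eta/2$, the contributions sum to at least $\frac\zeta M(Q-\frac\eta2)$.

Suppose that $\Phi$ has no weak model, and fix a deterministic strategy. Any judge $J_E$ at which the opponent plays $L$ contributes at most $\zeta c_E/M$. There are two cases.
\begin{itemize}
\item The strategy plays $R$ after a direct arrival at some $J_E$. The opponent plays $L$ at all judges. Then $J_E$ contributes at most $\frac\zeta M\zeta c_E\le\frac\zeta M(c_E-\eta)$.
\item The strategy plays $L$ after every direct arrival. By Lemma~\ref{lem:tests}, its plan has $m_E(\theta)<c_E-\eta$ for some $E$ and $\theta$. The opponent plays $\theta$ in the loop, $R$ at $J_E$, and $L$ at all other judges. Then $J_E$ contributes at most $\frac\zeta M(c_E-\eta)$.
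\end{itemize}
In both cases the opponent is memoryless, and the total is at most $\frac\zeta M(Q-\eta)$. \qed

\subsection{Proof of Lemma~\ref{lem:double}}\label{app:double}

At a history $h$, let the two players use distributions $x$ and $y$. Let $\pi(h)$ be an action $c$ that maximises $x_cy_c$. The players choose different actions with probability at least
\[
\sum_{a\ne c}(x_ay_c+x_cy_a)\ \ge\ 2\sum_{a\neq c}\sqrt{x_ay_a\,x_cy_c}\ \ge\ 2\sum_{a\ne c}x_ay_a .
\]
Say that the team \emph{deviates} at $h$ if it does not play $(c,c)$. Given a deviation, the players thus disagree, and lose, with probability at least $\frac23$.

Let $\mathcal{E}$ be the event that the play enters $\top$ by a transition of $\Hc$, with no deviation up to and including that move. Each such history has at most the probability that it has in $\Hc$ under $\pi$, so $\prob_{\sigma,\theta}(\mathcal E)\le\prob_{\pi,\theta}(\Diamond\top)$. Outside $\mathcal E$, the team can win only after a first deviation, or by entering the new state without a deviation. Conditionally on either event, it wins with probability at most $\frac13$. Hence
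\[
\prob_{\sigma,\theta}(\Diamond\top)\le\prob_{\sigma,\theta}(\mathcal E)+\tfrac13\big(1-\prob_{\sigma,\theta}(\mathcal E)\big)\le\tfrac13+\tfrac23\,\prob_{\pi,\theta}(\Diamond\top).
\]
The second claim of the lemma follows directly from the definition of $\Hc^{(2)}$. \qed

\section{Appendix for Section~\ref{sec:qual}}\label{app:qual}

Let $p$ be the least positive transition probability, and let $\alpha$ and $\beta$ bound all $|A(s)|$ and $|B(s)|$, respectively. Any deterministic rule for choosing joint actions is a collective strategy.

\subsection{Almost-sure winning}

Put $Y_0=S$. Call $a\in A(s)$ \emph{$i$-safe} if $\Succ(s,a,b)\subseteq Y_i$ for all $b$. Let $Y_{i+1}$ be the least set $U\supseteq T$ that contains every $s\in Y_i$ with the following property: for each $b\in B(s)$, some $i$-safe $a$ has $\Succ(s,a,b)\cap U\ne\emptyset$. These sets decrease to a set $Y$. It is the almost-sure winning set of the two-player game, and is computable in polynomial time~\cite{AHK07}.

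Suppose that $s_0\in Y$. Call an action \emph{safe} if it surely keeps the play in $Y$. Rank the states of $Y$ by the stage at which they enter the least fixed point. The team cycles through all maps that assign a safe action to each state of $Y$, and uses each map for $|S|$ consecutive rounds. Fix $\theta$. In each $s\in Y\setminus T$, some action $b$ has probability at least $1/\beta$, and some safe action lowers the rank with probability at least $p$ against $b$. The map that consists of these actions reaches $T$ within its $|S|$ rounds with probability at least $(p/\beta)^{|S|}$, from any state of $Y$. It is used infinitely often, so $T$ is reached almost surely.

Suppose that $s_0\notin Y$, and fix a collective strategy $\sigma$. Let $Z_i=Y_i\setminus Y_{i+1}$. Each $s\in Z_i$ has an action $b_s$ such that $\Succ(s,a,b_s)\subseteq Z_i$ for all $i$-safe $a$. Call a history \emph{descending} if it has positive probability against the uniformly random opponent, stays in $\bigcup_iZ_i$, and never increases the index $i$. The history $s_0$ is descending. Let $i$ be the least index reached by a descending history, and let $h$ be a shortest descending history that reaches $Z_i$. Only the last state of $h$ lies in $Z_i$.

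Let $\theta$ play $b_s$ in every $s\in Z_i$, and play uniformly elsewhere. Then $h$ has positive probability against $\theta$. At a descending history that ends in $Z_i$, the team uses only $i$-safe actions, since otherwise a smaller index would be reached. So after $h$ the play stays in $Z_i$ forever, and $\prob_{\sigma,\theta}(\Diamond T)<1$. \qed

\subsection{Limit-sure winning}

By~\eqref{eq:sandwich}, $\vmem=1$ implies $\vsh=1$. For the converse, let $W$ be the set of states from which $\vsh=1$. It is computable in polynomial time~\cite{AHK07}.

For $T\subseteq U\subseteq W$ and $s\in W\setminus U$, define increasing sets of actions by $B_{-1}=\emptyset$ and
\begin{align*}
A_j&=\{a\in A(s):\Succ(s,a,b)\subseteq W\text{ for all }b\notin B_{j-1}\},\\
B_j&=\{b\in B(s):\Succ(s,a,b)\cap U\neq\emptyset\text{ for some }a\in A_j\}.
\end{align*}
We say that $s$ \emph{escapes to $U$} if $B_\ell=B(s)$ for some $\ell$. This notion and the next lemma are due to~\cite{AHK07}. We recall the argument.

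\begin{lemma}\label{lem:escape}
If $T\subseteq U\subsetneq W$, then some state of $W\setminus U$ escapes to $U$.
\end{lemma}
\begin{proof}
Suppose not. In each $s\in W\setminus U$, let $A_*$ and $B_*\ne B(s)$ be the limits of the two sequences. The opponent plays uniformly on $B(s)\setminus B_*$ in these states, and optimally once $W$ has been left. Actions in $A_*$ keep the play in $W\setminus U$. Any other action leaves $W$ with probability at least $p/\beta$. Values outside $W$ are bounded away from $1$, hence so are the values in $W\setminus U$. This contradicts the definition of $W$.
\qed\end{proof}

\begin{lemma}\label{lem:schedule}
Let $s$ escape to $U$, let $m\ge1$ and $\eps>0$. There is a finite sequence of actions in $A(s)$ with the following property. For any distribution $\theta$ on $B(s)$, draw a successor of $s$ for each action independently. Then, with probability at least $1-\eps$, there are $m$ successors in $U$ before any successor outside $W$.
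\end{lemma}
\begin{proof}
Let $B_\ell=B(s)$. By Chebyshev's inequality, there is an integer $c$ such that any sum of independent Bernoulli variables with mean at least $cp$ is at least $m$ with probability at least $1-\eps/2$. Put $n_\ell=c$, and $n_{j-1}=n_j\lceil2c\alpha\ell/\eps\rceil$ for $1\le j\le\ell$. The sequence has phases $0,\dots,\ell$, and phase $j$ plays every action of $A_j$ exactly $n_j$ times.

Given $\theta$, let $i$ be the least index with $n_i\theta(B_i)\ge c$. It exists because $\theta(B_\ell)=1$. In phase $i$, the expected number of successors in $U$ is at least $n_i\theta(B_i)p\ge cp$. So there are at least $m$ of them with probability at least $1-\eps/2$. Phase $0$ has no successor outside $W$. For $1\le j\le i$, phase $j$ has one with probability at most
\[
\alpha\,n_j\,\theta(B_{j-1})\le\alpha\,n_j\,c/n_{j-1}\le\eps/(2\ell).
\]
A union bound concludes the proof.
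\qed\end{proof}

Let $s_0\in W\setminus T$ and $\eps>0$. By Lemma~\ref{lem:escape}, we can list $W\setminus T$ as $q_1,\dots,q_r$ so that $q_i$ escapes to $U_i=T\cup\{q_1,\dots,q_{i-1}\}$. For $i=1,\dots,r$ in turn, apply Lemma~\ref{lem:schedule} to $q_i$ with error $\eps/r$ and with $m_i=1+\sum_{j<i}L_j$. Let $L_i$ be the length of the resulting sequence. On its $k$th visit to $q_i$, the team plays the $k$th action of that sequence. Elsewhere, and once the sequence is exhausted, it plays a fixed arbitrary action.

The opponent is memoryless, so we can draw the successors for all visits to all states independently in advance. With probability at least $1-\eps$, all $r$ sequences have the property of Lemma~\ref{lem:schedule}. On this event, let $k_i\le L_i$ be the index of the $m_i$th successor of $q_i$ that lies in $U_i$.

Suppose that $T$ is never reached. The play cannot leave $W$ before some $q_i$ has made its $k_i$th move, so this happens for some $i$. Consider the first such moment. By then $q_i$ has moved into $\{q_1,\dots,q_{i-1}\}$ exactly $m_i$ times. Each $q_j$ with $j<i$ has made fewer than $k_j$ moves, so it has been entered at most $L_j$ times. This gives $m_i\le\sum_{j<i}L_j$, a contradiction. Hence the deterministic strategy wins with probability at least $1-\eps$ against every $\theta\in\Theta$. \qed

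\section{Appendix for Section~\ref{sec:seed}}\label{app:seed}

The upper bound follows from~\eqref{eq:sandwich}. For the lower bound, put $\eps=2^{-a-2}$ and let $\beta$ bound all $|B(s)|$.

Consider the two-player discounted game in which reaching $T$ first in round $\tau$ pays $(1-\lambda)^\tau$. There is an integer $\mu$, of bit length polynomial in $|\G|+a$, such that for $\lambda=2^{-\mu}$ the value of this game is within $\eps$ of $\vsh(\G)$. This is~\cite[Theorem~3]{OB21}, in the form given in~\cite[Lemma~2.1]{ACIT26}. Let $x$ be an optimal strategy of the merged team in the discounted game~\cite{Sha53}, and put $n=2^\mu(a+2)$. Since $(1-\lambda)^n\le\eps$, the strategy $x$ reaches $T$ within $n$ rounds with probability at least $\vsh(\G)-2\eps$ against every opponent.

For a deterministic $\pi$, let $f(\pi,\theta)$ be the probability of reaching $T$ within $n$ rounds. Draw $\pi$ at random by sampling a joint action from $x$ independently at every history of length at most $n$. Then $\mathbb{E}[f(\pi,\theta)]\ge\vsh(\G)-2\eps$ for each $\theta$.

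If $\theta$ and $\theta'$ are within total variation distance $\eps/n$ in every state, then $|f(\pi,\theta)-f(\pi,\theta')|\le\eps$ by coupling. Rounding to a grid gives such a $\theta'$ for every $\theta$, from a set $\Theta'\subseteq\Theta$ with at most $(\beta n/\eps+2)^{\beta|S|}$ elements. Draw $\pi_1,\dots,\pi_R$ independently, where $R=2^k$. By Hoeffding's inequality, if $|\Theta'|e^{-2R\eps^2}<1$, then some outcome satisfies
\[
\frac1R\sum_{i\le R}f(\pi_i,\theta')\ge\vsh(\G)-3\eps\qquad\text{for all }\theta'\in\Theta'.
\]
The same average is then at least $\vsh(\G)-4\eps=\vsh(\G)-2^{-a}$ on all of $\Theta$. The condition on $R$ holds once $k\ge\log_2(\eps^{-2}\ln|\Theta'|)$, and this bound is polynomial in $|\G|+a$. In $\G^{+k}$, the team reads an index $i$ from the coin flips and follows $\pi_i$. The opponent is memoryless, so its behaviour in $\G$ does not depend on $i$. \qed

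\end{document}
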